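\documentclass[12pt]{article}
\usepackage{amsthm,amssymb,amsmath,mathtools}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Rel}{Rel}
\DeclareMathOperator{\Null}{Null}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Real equiangular lines near the absolute bound and\\
flat spaces of symmetric forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For $d\geqslant 17$, we prove that the largest number of equiangular lines in $\R^d$ is either $\binom{d+1}{2}$ or at most $\binom d2+2\sqrt{d+2}-5$.
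This asymptotically doubles the known gap below Gerzon's bound and lowers the best known upper bound in infinitely many dimensions.
For instance, $\R^{47}$ contains at most $1090$ equiangular lines.
The main ingredient is a splitting theorem for flat spaces of symmetric bilinear forms.
\end{abstract}

\section{Introduction}

Lines through the origin of $\R^d$ are called \textbf{equiangular} if every two of them meet at the same angle, and $N(d)$ denotes the largest possible number of such lines.
The starting point for upper bounds is the 1973 paper of Lemmens and Seidel~\cite{LS}, which contains Gerzon's \textbf{absolute bound} $N(d)\leqslant\binom{d+1}{2}$.
For $d>3$, equality forces $d=q^2-2$ for an odd integer $q$, and it is equivalent to the existence of a tight spherical $5$-design in $\R^d$.
Equality holds for $d=2,3,7,23$.
By work of Bannai, Munemasa, and Venkov~\cite{BMV} and of Nebe and Venkov~\cite{NV}, it fails for $d=47,79,167$ and for infinitely many other $d$ of the form $q^2-2$; see also Xu~\cite{Xu}.

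Until recently, the first undetermined value was $N(18)$, for which Greaves and Syatriadi~\cite{GS} obtained the upper bound $59$.
Djaljapayan, Liao, and Yu~\cite{DLY1} have since proved that $N(18)=57$, $N(19)=72$, and $N(20)=90$.
The value of $N(19)$ was also found by Greaves, Phan, and Zhu~\cite{GPZ}, and the systems of $57$ lines in $\R^{18}$ are classified in~\cite{class}.
So the bound in dimension $18$ cannot be lowered any further, and $N(d)$ is now known for every $d\leqslant 41$.

We therefore take up the question behind~\cite{GS} in dimensions where it is still open: if a classical upper bound is not attained, how close to it can a line system come?
For the absolute bound, the best answer so far is in a second paper of Djaljapayan, Liao, and Yu~\cite{DLY2}.
They show that, for $d\geqslant7$, either $N(d)=\binom{d+1}2$ or $N(d)\leqslant\binom d2+(d-5)/2$.
We replace the linear term $(d-5)/2$ by a term of order $\sqrt d$.

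\begin{thm}\label{thm:main}
Let $d\geqslant 17$. Then either $N(d)=\binom{d+1}{2}$ or
\[
N(d)\leqslant\binom d2+2\sqrt{d+2}-5 .
\]
\end{thm}

The right-hand side cannot be replaced by anything smaller than $\binom d2$ for all $d\geqslant 17$, since $N(24)=276=\binom{24}{2}$.
The nonexistence results above exclude the first alternative for infinitely many $d=q^2-2$, and in these dimensions Theorem~\ref{thm:main} gives a new upper bound.
Table~\ref{tab:bounds} compares three of them with the previous records.

\begin{cor}\label{cor:main}
$N(47)\leqslant 1090$, $N(79)\leqslant 3094$, and $N(167)\leqslant 13882$.
\end{cor}

\begin{table}[ht]
\begin{center}
\begin{tabular}{c|cccc}
$d$ & $\binom{d+1}2$ & bound of \cite{DLY2} & Corollary~\ref{cor:main} & $\binom d2$\\[2pt]\hline
47 & 1128 & 1101 & 1090 & 1081\\
79 & 3160 & 3118 & 3094 & 3081\\
167 & 14028 & 13941 & 13882 & 13861
\end{tabular}
\end{center}
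\caption{Old and new upper bounds for $N(d)$, with $\binom d2$ for comparison.}
\label{tab:bounds}
\end{table}

We deduce Theorem~\ref{thm:main} from the following completion theorem.

\begin{thm}\label{thm:completion}
Let $q\geqslant3$ be odd, $d=q^2-2$, and $0\leqslant t\leqslant(q-1)^2+1$.
Every system of $\binom{d+1}2-t$ equiangular lines in $\R^d$ with common angle $\arccos(1/q)$ is contained in a system of $\binom{d+1}2$ equiangular lines in $\R^d$.
\end{thm}

In~\cite{DLY2}, completion is proved for $t\leqslant(q^2+1)/2$, for one more value of $t$ when $3\nmid q$, and for $t\leqslant 0.503q^2$ when $q\geqslant101$.
(That paper also treats uniqueness and, for large $q$, larger ambient dimensions; we do not.)
As in~\cite{DLY2}, the proof goes through flat bilinear maps, a notion due to Cartan and Moore~\cite{Moore}.
The $t$ missing lines are represented by a flat space of symmetric forms, and the system can be completed if this space splits into flat pieces of dimension one.
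Our contribution is Theorem~\ref{thm:flat}: a flat space of dimension $t$ and rank $r$ that does not split satisfies $2r\leqslant t+\sqrt t$.
No computer calculations are used.

The paper is organised in two parts.
In Section~\ref{sec:lines}, we attach a flat space to a line system and reduce Theorems~\ref{thm:main} and~\ref{thm:completion} to Theorem~\ref{thm:flat}.
In Section~\ref{sec:flat}, we prove Theorem~\ref{thm:flat} and indicate what is missing for the bound $\binom d2$, which we do not reach.

\section{Flat spaces and equiangular lines}
\label{sec:lines}

\subsection{Flat spaces}

Let $V$ be a finite-dimensional real vector space and let $W$ be a space of symmetric bilinear forms on $V$, equipped with a positive definite inner product $\ip{\cdot}{\cdot}$.
The \textbf{product} of $x,y\in V$ is the element $xy\in W$ defined by
\[
\ip{E}{xy}=E(x,y)\qquad\text{for all }E\in W.
\]
It is bilinear and commutative.
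For subsets $X,Y\subseteq V$, we write $XY$ for the span of the products $xy$ with $x\in X$ and $y\in Y$.
Note that $VV=W$.
The \textbf{rank} of $W$ is the codimension in $V$ of the common kernel $\{x: xV=0\}$ of the forms in $W$.

\begin{dfn}
The space $W$ is \textbf{flat} if $\ip{xy}{zw}$ is invariant under all permutations of $x,y,z,w\in V$.
\end{dfn}

If $E_1,\dots,E_t$ is an orthonormal basis of $W$, then
\begin{equation}\label{eq:basis}
\ip{xy}{zw}=\sum_{j=1}^t E_j(x,y)E_j(z,w).
\end{equation}
A subspace of $W$ is given the induced inner product, so its own product is the orthogonal projection of $xy$.
By~\eqref{eq:basis}, the orthogonal complement of a flat subspace in a flat space is flat.
A nonzero flat space is \textbf{indecomposable} if its only flat subspaces are $0$ and itself.
Thus every flat space is an orthogonal sum of indecomposable flat subspaces.
The next theorem is proved in Section~\ref{sec:flat}.

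\begin{thm}\label{thm:flat}
Let $W$ be an indecomposable flat space of dimension $t$ and rank $r$, and suppose that $k\coloneqq 2r-t\geqslant2$.
Then $t\geqslant k^2+2$.
\end{thm}

\subsection{Completing a line system}

In this subsection, $q\geqslant3$ is odd and $d=q^2-2$.
Let $\mathcal S$ be the space of real symmetric matrices of order $d$, regarded as forms on $\R^d$, with
\[
\ip AB\coloneqq\tr AB-\frac{\tr A\,\tr B}{q^2}.
\]
This is positive definite because $(\tr A)^2\leqslant d\tr A^2$ and $d<q^2$.
Using $q^2-d=2$, one checks that the product in $\mathcal S$ is $xy=\frac12\left(xy^\intercal+yx^\intercal+(x\cdot y)I\right)$.
Hence
\[
2\ip{xy}{zw}=(x\cdot z)(y\cdot w)+(x\cdot w)(y\cdot z)+(x\cdot y)(z\cdot w),
\]
and $\mathcal S$ is flat.
Its flat subspaces satisfy an analogue of the relative bound for equiangular lines.

\begin{lem}\label{lem:relative}
Let $U$ be a flat subspace of $\mathcal S$ of dimension $s\geqslant1$ and rank $r$. Then
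\[
r\geqslant\frac{q^2s}{q^2-1+s}.
\]
\end{lem}
\begin{proof}
Let $E_1,\dots,E_s$ be an orthonormal basis of $U$ and set $\sigma=\sum_j(\tr E_j)^2$.
By flatness, $\sum_jE_j(x,y)E_j(z,z)=\sum_jE_j(x,z)E_j(y,z)$.
Summing over $z$ in the standard basis of $\R^d$ gives
\[
R\coloneqq\sum_j(\tr E_j)E_j=\sum_jE_j^2 .
\]
The second expression shows that $\rank R=r$.
Taking traces gives $\tr R=\sigma=s+\sigma/q^2$, so $\sigma=q^2s/(q^2-1)$.
The first expression gives $\ip RR=\sigma$, that is, $\tr R^2=\sigma+\sigma^2/q^2$.
The lemma now follows from $(\tr R)^2\leqslant r\tr R^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:completion}]
Let the lines be spanned by $v_1,\dots,v_n$, where $v_i\cdot v_i=q$ and $v_i\cdot v_j=\pm1$ for $i\ne j$.
For any vectors $u,v$ with $u\cdot u=v\cdot v=q$, we have
\begin{equation}\label{eq:orth}
\ip{uu^\intercal}{vv^\intercal}=(u\cdot v)^2-1 .
\end{equation}
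So the matrices $v_iv_i^\intercal$ are pairwise orthogonal.
By~\eqref{eq:basis}, a one-dimensional space is flat if and only if it is spanned by a form of rank one.
Therefore the orthogonal complement $W$ of the matrices $v_iv_i^\intercal$ in $\mathcal S$ is a flat space of dimension $t$.

Write $W$ as an orthogonal sum of indecomposable flat subspaces.
Suppose that one of them has dimension $s\geqslant2$, and let $r$ be its rank.
By Lemma~\ref{lem:relative},
\[
k\coloneqq2r-s\geqslant f(s)\coloneqq\frac{s(q^2+1-s)}{q^2-1+s}.
\]
The inequality $f(s)\geqslant\sqrt s$ is equivalent to $(\sqrt s-1)\left(q^2-(\sqrt s+1)^2\right)\geqslant0$, so it holds when $s\leqslant(q-1)^2$.
If $s=(q-1)^2+1$, then $f(s)=s(2q-1)/(2s+2q-3)$.
This exceeds $q-2$ because $3s>(q-2)(2q-3)$, and so $k\geqslant q-1$.
In both cases $k\geqslant2$ and $k^2+2>s$, contrary to Theorem~\ref{thm:flat}.

Hence $W$ has an orthogonal basis $u_1u_1^\intercal,\dots,u_tu_t^\intercal$, and we may assume that $u_j\cdot u_j=q$.
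By~\eqref{eq:orth}, the vectors $v_1,\dots,v_n,u_1,\dots,u_t$ span $\binom{d+1}2$ equiangular lines.
\end{proof}

\subsection{The common angle}

To pass from Theorem~\ref{thm:completion} to Theorem~\ref{thm:main}, we must exclude the other angles.
The next lemma is a consequence of known bounds~\cite{Balla,GY}.
We include a proof, which uses the projection argument of Balla~\cite{Balla}.

\begin{lem}\label{lem:angle}
Let $d\geqslant17$. If $\R^d$ contains a system of $n>\binom d2$ equiangular lines, then its common angle is $\arccos(1/q)$, where $q$ is an odd integer and $d=q^2-2$.
\end{lem}
\begin{proof}
Since $n>2d$, Neumann's theorem~\cite[Theorem 3.4]{LS} shows that the angle is $\arccos(1/q)$ for an odd integer $q\geqslant3$.
Choose $v_1,\dots,v_n$ as above, and set $b=q^2-1$ and $F=\sum_iv_iv_i^\intercal$.
Then $\tr F=qn$ and $\tr F^2=n(n+b)$.
If $q^2\geqslant d+3$, then $(\tr F)^2\leqslant d\tr F^2$ gives $n\leqslant db/(q^2-d)\leqslant d(d+2)/3\leqslant\binom d2$, a contradiction.

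Suppose that $q^2\leqslant d+1$, and set $\Lambda=qb/2$.
Then $n+b>\binom b2+b=q\Lambda$.
So the largest eigenvalue $\lambda$ of $F$ satisfies $\lambda\geqslant(n+b)/q>\Lambda$.
Let $y$ be a unit eigenvector for $\lambda$ and let $c_i=v_i\cdot y$.
With respect to the trace inner product, the Gram matrix of the $v_jv_j^\intercal$ is $bI+J$, where $J$ is the all-ones matrix.
Thus Bessel's inequality for a symmetric matrix $A$ reads
\[
\sum_j(v_j^\intercal Av_j)^2-\frac1{n+b}\Big(\sum_jv_j^\intercal Av_j\Big)^2\leqslant b\tr A^2 .
\]
Taking $A=(v_iy^\intercal+yv_i^\intercal)/2$ and using $b(n+b)/2>\Lambda^2$, we obtain
\[
\lambda-\Lambda\leqslant c_i^2\left(\frac{\lambda^2}{n+b}-\frac b2\right)\leqslant c_i^2\,\frac{\lambda^2-\Lambda^2}{n+b}.
\]
The average of the $c_i^2$ is $\lambda/n$, so $\tr F^2-\lambda^2\leqslant\lambda\Lambda$.
The Cauchy--Schwarz inequality for the other eigenvalues of $F$ now gives $(qn-\lambda)^2\leqslant(d-1)\lambda\Lambda$.
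The absolute row sums of the Gram matrix of the $v_i$ give $\lambda\leqslant n+q-1\leqslant2(n-1)$.
Hence $(q-1)^2(n-1)^2\leqslant(d-1)(n-1)qb$, and so $n-1\leqslant2q(d-1)$.
Since $n-1\geqslant\binom d2$, this yields $d\leqslant4q\leqslant4\sqrt{d+1}$, which is false for $d\geqslant17$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\binom d2<N(d)<\binom{d+1}2$.
By Lemma~\ref{lem:angle}, $d=q^2-2$ and a largest system has common angle $\arccos(1/q)$.
By Theorem~\ref{thm:completion},
\[
N(d)\leqslant\binom{d+1}2-(q-1)^2-2=\binom d2+2q-5.\qedhere
\]
\end{proof}

\section{Indecomposable flat spaces}
\label{sec:flat}

This section contains the proof of Theorem~\ref{thm:flat}.
We first show that a nonzero form of rank less than $2r-t$ forces a flat space to split (Proposition~\ref{prop:rank}).
We then find forms of small rank by using a chain of annihilators.

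Throughout, $W$ is a flat space of dimension $t$ and rank $r$.
After factoring out the common kernel, we assume that $\dim V=r$, so that $xV\neq0$ for all $x\neq0$.
A subscript $\C$ denotes complexification.
The forms in $W$, the product, and $\ip\cdot\cdot$ are all extended $\C$-bilinearly, and $|w|^2\coloneqq\ip w{\bar w}$ for $w\in W_\C$.
A property holds for \textbf{generic} points if it holds on a nonempty Zariski open set.

\subsection{Zero divisors}

For $x,y\in V_\C$, flatness gives
\begin{equation}\label{eq:conj}
|xy|^2=\ip{xy}{\bar x\bar y}=\ip{x\bar y}{\bar xy}=|x\bar y|^2 .
\end{equation}
This identity is familiar from the study of quantum states with positive partial transpose (see, e.g.,~\cite{HLVC}).
For $Y\subseteq V_\C$, define $\Ann(Y)\coloneqq\{x\in V: xy=0\text{ for all }y\in Y\}$.
By~\eqref{eq:conj}, the annihilator of $Y$ in $V_\C$ is stable under conjugation, so it equals $\Ann(Y)_\C$.
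We call the subspaces $\Ann(Y)$ \textbf{closed}.

\begin{lem}\label{lem:finite}
There are only finitely many closed subspaces.
\end{lem}
\begin{proof}
It suffices to consider the subspaces $\Ann(y)$ with $y\in V_\C$.
The set of $y$ for which $x\mapsto xy$ has a given rank is a quasi-affine variety.
On each of its irreducible components, $y\mapsto\Ann(y)_\C$ is a morphism to a Grassmannian whose image consists of real points.
A complex variety of positive dimension has non-real points, so this morphism is constant.
\end{proof}

An \textbf{arc} is a pair of $V_\C$-valued functions $x(\eps)=\sum_ix_i\eps^i$ and $y(\eps)=\sum_jy_j\eps^j$ that are meromorphic near $\eps=0$.
Boundedness along an arc refers to $\eps\to0$.

\begin{lem}\label{lem:arc}
If $x(\eps)y(\eps)$ is bounded along an arc, then $x_iy_j=0$ whenever $i+j<0$.
\end{lem}
\begin{proof}
By~\eqref{eq:conj}, the sum $\sum_{i,j}x_i\bar y_j\,\eps^i\bar\eps^j$ is bounded.
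Suppose that the least value $m$ of $i+j$ with $x_i\bar y_j\ne0$ is negative.
Put $\eps=\rho\zeta$ with $\rho>0$ and $|\zeta|=1$, multiply by $\rho^{-m}$, and let $\rho\to0$.
We obtain $\sum_{i+j=m}x_i\bar y_j\,\zeta^{i-j}=0$ for all $\zeta$.
The exponents are distinct, so all the coefficients vanish, a contradiction.
Thus $x_i\bar y_j=0$ for $i+j<0$, and~\eqref{eq:conj} gives $x_iy_j=0$.
\end{proof}

Arcs control the fibres of polynomial maps in the following standard way.

\begin{lem}\label{lem:liouville}
Let $\mu$ and $\varphi$ be polynomial maps on $V_\C^2$, and let $(x,y)$ be a point at which the differential $d\mu$ has maximum rank.
Suppose that $\varphi$ is bounded along every arc in the fibre of $\mu$ through $(x,y)$.
Then, at $(x,y)$, the differential $d\varphi$ vanishes on $\ker d\mu$.
\end{lem}
\begin{proof}
The map $\varphi$ has no pole on the smooth completion of any irreducible curve in the fibre.
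So it is constant on every such curve, and hence on every irreducible component of the fibre.
By the constant rank theorem, near $(x,y)$ the fibre is a manifold with tangent space $\ker d\mu$.
\end{proof}

\subsection{A criterion for flatness}

\begin{lem}\label{lem:criterion}
Let $X$ be a subspace of $V$ such that $XV=xX+yX$ for some $x,y\in V$. Then $XV$ is flat.
\end{lem}
\begin{proof}
Write $z\circ z'$ for the orthogonal projection of $zz'$ onto $XV$.
If one of $z_1,\dots,z_4$ lies in $X$, then $\ip{z_1\circ z_2}{z_3\circ z_4}=\ip{z_1z_2}{z_3z_4}$, so the four arguments can be permuted freely.
We claim that
\begin{equation}\label{eq:swap}
\ip{u\circ z}{x\circ z'}=\ip{u\circ z'}{x\circ z}\qquad\text{for all }u,z,z'\in V.
\end{equation}
This holds for $u\in X$.
Since $u\circ y\in xX+yX$, we may subtract an element of $X$ from $u$ and assume that $u\circ y=xv$ with $v\in X$.
Thus $\ip{uy}{w}=\ip{xv}{w}$ for all $w\in XV$.

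Write $x\circ z=xa+yb$ and $x\circ z'=xa'+yb'$ with $a,b,a',b'\in X$.
For $c\in X$, we have
\begin{align*}
\ip{u\circ z}{xc}&=\ip{x\circ z}{uc}=\ip{ua}{xc}+\ip{uy}{bc}=\ip{ua+vb}{xc},\\
\ip{u\circ z}{yc}&=\ip{xv}{zc}=\ip{x\circ z}{vc}=\ip{xv}{ac}+\ip{vb}{yc}=\ip{ua+vb}{yc}.
\end{align*}
Hence $u\circ z=ua+vb$, and
\[
\ip{u\circ z}{x\circ z'}=\ip{xu}{aa'}+\ip{xv}{ab'+a'b}+\ip{yv}{bb'}.
\]
The right-hand side is unchanged when $(a,b)$ and $(a',b')$ are interchanged, which proves~\eqref{eq:swap}.

The hypothesis remains true when $x$ is perturbed, and~\eqref{eq:swap} is linear in $x$.
So~\eqref{eq:swap} holds for all $x\in V$.
Together with the commutativity of $\circ$, this gives the required symmetry.
\end{proof}

\subsection{Generic relations}

Next we produce subspaces to which Lemma~\ref{lem:criterion} applies.
For a subspace $X\subseteq V$ and $x,y\in V_\C$, define
\begin{align*}
\Rel_X(x,y)&\coloneqq\{(u,v)\in X_\C^2: uy+xv=0\},\\
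\Null_X(x,y)&\coloneqq\{F\in(XV)_\C: F(x,\cdot)=F(y,\cdot)=0\}.
\end{align*}
Let $\kappa(X)$ and $\nu(X)$ be their respective dimensions for generic $(x,y)$.

\begin{prop}\label{prop:generic}
Let $X$ be a subspace of $V$ that is minimal subject to $\kappa(X)>\nu(X)$. Then $XV$ is a nonzero flat subspace of $W$.
\end{prop}
\begin{proof}
Since $\kappa(X)>0$, we have $X\neq0$ and so $XV\ne0$.
Real points are Zariski dense, so by Lemma~\ref{lem:criterion} it suffices to show that $xX_\C+yX_\C=(XV)_\C$ for generic $(x,y)$.
Suppose that this is false.
Consider the map
\[
\mu:V_\C^2\to W_\C\oplus(V/X)_\C^2,\qquad \mu(x,y)=(xy,\;x+X_\C,\;y+X_\C),
\]
and let $H$ be the Zariski closure of its image, an irreducible variety.
For a smooth point $h\in H$, let $T(h)$ be the intersection of the tangent space of $H$ at $h$ with the summand $W_\C$.
For generic $(x,y)$, the point $h=\mu(x,y)$ is smooth and its tangent space is the image of $d\mu$.
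Hence
\begin{equation}\label{eq:tangent}
\ker d\mu=\Rel_X(x,y)\quad\text{and}\quad T(h)=xX_\C+yX_\C .
\end{equation}

\emph{Step 1: arcs in a generic fibre decompose $H$ as a product.}
Take an arc in the fibre of $\mu$ over a point $h$.
Then $x_i,y_i\in X_\C$ for all $i\neq0$.
Define increasing sequences of subspaces of $V$ by
\[
B_j=\begin{cases}\Ann(\{x_i:i<-j\})&\text{if }j\geqslant0,\\ X\cap\Ann(\{x_i:i<-j\})&\text{if }j<0,\end{cases}
\qquad
A_i=\begin{cases}\Ann(B_{-i-1})&\text{if }i\geqslant0,\\ X\cap\Ann(B_{-i-1})&\text{if }i<0.\end{cases}
\]
By Lemma~\ref{lem:arc}, $y_j\in(B_j)_\C$.
By construction, $x_i\in(A_i)_\C$, and $A_iB_j=0$ for $i+j<0$.
Set $W_i=A_iB_{-i}$.
By flatness,
\begin{equation}\label{eq:kill}
\text{every form in $W_i$ has $A_{i-1}+B_{-i-1}$ in its kernel.}
\end{equation}
In particular, the spaces $W_i$ are pairwise orthogonal, and only finitely many are nonzero.

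For $i\ne0$, let $H_i\subseteq(W_i)_\C$ be the Zariski closure of $\{ab: a\in(A_i)_\C,\ b\in(B_{-i})_\C\}$.
Let $H_0$ be the Zariski closure of $\mu((A_0)_\C\times(B_0)_\C)$.
These varieties lie in independent subspaces, so their sum $H^*=\sum_iH_i$ is their direct product.
Taking the constant term of $\mu$ along the arc shows that $h\in H^*$.
Moreover, $H^*\subseteq H$.
Indeed, for finitely many $a_i\in(A_i)_\C$ and $b_i\in(B_i)_\C$,
\[
\lim_{\eps\to0}\mu\Big(\sum_ia_i\eps^i,\sum_ib_i\eps^i\Big)=\Big(\sum_ia_ib_{-i},\;a_0+X_\C,\;b_0+X_\C\Big).
\]

Call the arc \textbf{good} if $H^*=H$.
In that case $W=\bigoplus_iW_i$, since the products span $W$.
The variety $H^*$ is determined by $(A_0,B_0)$ and the set of pairs $(A_i,B_{-i})$ with $i\ne0$ and $W_i\ne0$.
(No such pair is repeated, by orthogonality.)
By Lemma~\ref{lem:finite}, there are only finitely many possibilities for $H^*$, and a generic point of $H$ lies on none of those that differ from $H$.
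Therefore every arc in a generic fibre is good.

\emph{Step 2: a subspace that no good arc splits.}
Let $\mathcal A$ be the unital algebra of operators on $W_\C$ generated by the orthogonal projections onto the spaces $W_i$ with $i\neq0$, taken over all good arcs.
It is generated by real self-adjoint operators, so it is semisimple.

Let $P$ be one of the generators, say the projection onto $W_i$.
Write $H=H_i\times H'$ and $h=(h_i,h')$ accordingly.
The smooth locus of $H$ is the product of the smooth loci of the two factors, and the tangent spaces split in the same way.
Hence
\[
T(h)=PT(h)\oplus(1-P)T(h),
\]
where $PT(h)$ depends only on $h_i$ and $(1-P)T(h)$ depends only on $h'$.
In particular, each $T(h)$ is an $\mathcal A$-module.
By~\eqref{eq:tangent}, the spaces $T(h)$ with $h$ generic span $(XV)_\C$, which is therefore also an $\mathcal A$-module.

By our supposition, $\mathcal A$ has a primitive central idempotent $e$ such that $eT(h)\ne e(XV)_\C$ for generic $h$.
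Since these spaces span $e(XV)_\C$, the space $eT(h)$ is not independent of $h$.
Suppose that $eP$ and $e(1-P)$ are both nonzero for some generator $P$.
The algebra $e\mathcal A$ is simple, so each of these two elements generates it as a two-sided ideal.
Thus
\[
eT(h)=\mathcal Ae\,PT(h)=\mathcal Ae\,(1-P)T(h).
\]
Then $eT(h)$ depends only on $h_i$ and also only on $h'$.
So it is constant, a contradiction.

It follows that each generator acts on $eW_\C$ as $0$ or $1$.
Hence $e$ is the orthogonal projection onto a common eigenspace of the generators, and in particular $e$ is real.
Set $M=e(XV)$.
This is a nonzero subspace of $XV$, and for each good arc it lies in a single $W_i$.

\emph{Step 3: a smaller subspace.}
Let $K\subsetneq V$ be the common kernel of the forms in $M$, and let $\pi:V_\C\to(V/K)_\C$ be the quotient map.
Along a good arc with $M\subseteq W_i$, property~\eqref{eq:kill} gives $\pi x(\eps)=O(\eps^i)$ and $\pi y(\eps)=O(\eps^{-i})$.
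So $\pi x\otimes\pi y$ is bounded along every good arc.
Let $(x,y)$ be generic and $h=\mu(x,y)$.
By Lemma~\ref{lem:liouville} and~\eqref{eq:tangent}, every $(u,v)\in\Rel_X(x,y)$ satisfies $\pi u\otimes\pi y+\pi x\otimes\pi v=0$.
Since $\pi x$ and $\pi y$ are nonzero,
\[
(\pi u,\pi v)=\lambda(u,v)\,(\pi x,-\pi y)
\]
for a linear functional $\lambda$ on $\Rel_X(x,y)$.

Set $X'=X\cap K$.
Then $X'V$ is orthogonal to $M$, and $0\ne M\subseteq XV$, so $X'\neq X$.
Also $\Rel_{X'}(x,y)=\ker\lambda$ and $\Null_{X'}(x,y)\subseteq\Null_X(x,y)$.

If $X+K\ne V$, then $\pi x\notin\pi X_\C$ because $x$ is generic.
Hence $\lambda=0$, and $\kappa(X')=\kappa(X)>\nu(X)\geqslant\nu(X')$.

If $X+K=V$, choose a nonzero $F\in M_\C$ orthogonal to the proper subspace $eT(h)$ of $M_\C$.
Then $F$ is orthogonal to $T(h)$, so $F(x,\cdot)$ and $F(y,\cdot)$ vanish on $X$.
They also vanish on $K$, and hence $F\in\Null_X(x,y)$.
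Since $M\cap X'V=0$, we have $F\notin(X'V)_\C$.
Therefore $\kappa(X')\geqslant\kappa(X)-1>\nu(X)-1\geqslant\nu(X')$.

In both cases $X'$ contradicts the minimality of $X$.
\end{proof}

\subsection{Forms of small rank}

\begin{prop}\label{prop:rank}
If $W$ is indecomposable, then every nonzero form in $W$ has rank at least $2r-t$.
\end{prop}
\begin{proof}
Suppose that $E\in W$ is nonzero and has rank $\rho<2r-t$.
Let $X\subseteq V$ be the kernel of $E$, and consider the map $\mu'(x,y)=(xy,\;x+X_\C)$.
Let $(x,y)$ be generic.
The kernel of $d\mu'$ at $(x,y)$ is the kernel of
\[
X_\C\oplus V_\C\to W_\C,\qquad(u,v)\mapsto uy+xv .
\]
The image of this linear map is orthogonal to $\Null_X(x,y)$.
Hence
\begin{equation}\label{eq:count}
\dim\ker d\mu'\geqslant(2r-\rho)-(t-\nu(X))>\nu(X).
\end{equation}

By Lemma~\ref{lem:finite}, we may assume that $x\notin(A+X)_\C$ for each closed subspace $A$ with $A+X\ne V$.
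Take an arc in the fibre of $\mu'$ through $(x,y)$.
Let $j<0$ and set $A=\Ann(y_j)$.
By Lemma~\ref{lem:arc}, $x_0\in A_\C$.
Since $x_0\in x+X_\C$, it follows that $A+X=V$.
The functional $z\mapsto E(y_j,z)=\ip E{y_jz}$ vanishes on $A$ and on $X$, so it is zero.
That is, $y_j\in X_\C$ for all $j<0$.

Thus $y+X_\C$ is bounded along every arc in the fibre.
By Lemma~\ref{lem:liouville}, $v\in X_\C$ for all $(u,v)\in\ker d\mu'$.
So $\ker d\mu'=\Rel_X(x,y)$, and~\eqref{eq:count} says that $\kappa(X)>\nu(X)$.
By Proposition~\ref{prop:generic}, there is a subspace $X'\subseteq X$ such that $X'V$ is nonzero and flat.
But $X'V$ is orthogonal to $E$, so $W$ is not indecomposable.
\end{proof}

\subsection{Chains of closed subspaces}

We will use Hopf's lemma: if a bilinear map $\C^a\times\C^b\to\C^s$ with $a,b\geqslant1$ has no zero divisors, then $s\geqslant a+b-1$.
This holds because the Segre variety $\mathbb P^{a-1}\times\mathbb P^{b-1}$ meets every intersection of $a+b-2$ hyperplanes.

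\begin{proof}[Proof of Theorem~\ref{thm:flat}]
Let $0=X_0\subset X_1\subset\dots\subset X_m=V$ be a maximal chain of closed subspaces, and set $Y_i=\Ann(X_i)$.
Then $X_i=\Ann(Y_i)$, so the chain $V=Y_0\supset Y_1\supset\dots\supset Y_m=0$ is strictly decreasing.
For $1\leqslant i\leqslant m$, define
\[
a_i=\dim X_i/X_{i-1},\qquad b_i=\dim Y_{i-1}/Y_i,\qquad\delta_i=\dim X_iV/X_{i-1}V .
\]
Then $\sum_ia_i=\sum_ib_i=r$ and $\sum_i\delta_i=t$.

First we show that $m\geqslant k$.
The product induces a bilinear map
\[
(X_i/X_{i-1})_\C\times(Y_{i-1}/Y_i)_\C\to(X_iY_{i-1})_\C .
\]
It has no zero divisors.
Indeed, if $x$ and $y$ represent nonzero classes and $xy=0$, then the closed subspace $X_i\cap\Ann(y)$ lies strictly between $X_{i-1}$ and $X_i$.
By flatness, $Y_{i-1}V$ is orthogonal to $X_{i-1}V$.
So Hopf's lemma gives $\delta_i\geqslant\dim X_iY_{i-1}\geqslant a_i+b_i-1$.
Summing over $i$ gives $t\geqslant2r-m$, that is, $m\geqslant k$.

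Next we show that $\delta_i\geqslant k$ for each $i$.
Choose $x\in X_i$ and $y\in Y_{i-1}$ such that $E=xy$ is nonzero.
Then $E(z,z')=\ip{xz}{yz'}$.
Since $yz'$ is orthogonal to $X_{i-1}V$, this depends on $z$ only through the class of $xz$ in $X_iV/X_{i-1}V$.
Hence $\delta_i\geqslant\rank E\geqslant k$, by Proposition~\ref{prop:rank}.

Finally, let $x\in V$ be nonzero and set $g=\dim xV$.
The elements of $xV$ are forms on the $g$-dimensional space $V/\Ann(x)$.
The form $xx$ is positive definite on this space, since its value at $(z,z)$ is $|xz|^2$.
By Proposition~\ref{prop:rank}, $g\geqslant k\geqslant2$, so some $E\in xV$ is not a multiple of $xx$.
For a suitable real number $c$, the nonzero form $E-c\,xx$ has rank less than $g$.
Hence $g\geqslant k+1$.
Taking $x\in X_1$ gives $\delta_1\geqslant k+1$, and taking $x\in Y_{m-1}$ gives $\delta_m\geqslant k+1$.
Since $m\geqslant k\geqslant2$, we conclude that
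\[
t=\sum_{i=1}^m\delta_i\geqslant mk+2\geqslant k^2+2.\qedhere
\]
\end{proof}

We have not been able to remove the term $2\sqrt{d+2}-5$ from Theorem~\ref{thm:main}.
We know of no indecomposable flat space with $2r-t\geqslant3$.
If there is none, then the argument of Section~\ref{sec:lines} reduces this term to $1$.
The inequality $t\geqslant2r-2$ would be an analogue for flat spaces of a rank bound for extremal states with positive partial transpose, suggested by the numerical work of Leinaas, Myrheim, and Sollid~\cite{LMS}.

\end{document}
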